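\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newenvironment{Restate}[2]{\par\medskip\noindent\textbf{Theorem~\ref{#1}} (#2)\textbf{.}\itshape}{\par\medskip}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BI}{\mathbb{I}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title[Reversing the Plus Construction by Two Gluings]{Reversing the Plus Construction by Two Gluings, with an Application to Pseudo-Collars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Rolland: every split extension of the fundamental group of a closed $n$-manifold $N$ by a finitely presented superperfect group is realized by a \textit{1-sided s-cobordism} on $N$. Our cobordism is $N\times\BI$ with two copies of one compact contractible manifold attached. The construction works for $n\ge5$, where the original assumes $n\ge6$. We also give a short proof of Rolland's application, the existence of uncountably many \textit{pseudo-collars} with the same boundary and the same kernel group at every stage.
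\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

In this paper, we give simpler proofs of the two main theorems of Rolland's paper \cite{Rolland}. The first reverses Quillen's plus construction for a class of group extensions. The second stacks the resulting cobordisms to obtain uncountably many ends of manifolds.

Manifolds are smooth and connected, but need not be orientable, and corners are rounded without comment. Remark \ref{remcat} treats the other categories. The plus construction begins with a closed manifold and kills a perfect normal subgroup of its fundamental group, by means of a cobordism that deformation retracts to its new end. In the reverse problem, it is the new end that is given.

\begin{Problem}[Reverse Plus Problem]
Let $\Phi\colon G\twoheadrightarrow Q$ be an epimorphism of finitely presented groups with perfect kernel, and let $N$ be a closed $n$-manifold with $\pi_1(N)=Q$. Find a compact cobordism $(W,N,N_-)$ such that $N\hookrightarrow W$ is a homotopy equivalence, and an isomorphism $\pi_1(N_-)\cong G$ under which $\pi_1(N_-)\to\pi_1(W)=Q$ becomes $\Phi$.
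\end{Problem}

\begin{Definition}
A compact cobordism $(W,N,N_-)$ is a \textbf{1-sided h-cobordism} on $N$ if $N\hookrightarrow W$ is a homotopy equivalence, and a \textbf{1-sided s-cobordism} if this equivalence is simple.
\end{Definition}

Some hypothesis is needed. If $N=\BS^n$, then $N_-$ is a homology sphere, so $G$ must be \textit{superperfect}, meaning that $H_1(G;\BZ)=H_2(G;\BZ)=0$.

The following are Theorems 1.1 and 1.2 of \cite{Rolland}, where they are stated for $n\ge6$. Pseudo-collars, introduced by Guilbault \cite{Guilbault}, are defined in Section \ref{secprelim}.

\begin{Theorem}[Existence of 1-Sided s-Cobordisms]\label{thmcob}
Let $1\to S\to G\to Q\to1$ be a split extension with $S$ finitely presented and superperfect. For every closed $n$-manifold $N$ with $n\ge5$ and $\pi_1(N)=Q$, the Reverse Plus Problem is solved by a 1-sided s-cobordism $(W,N,N_-)$.
\end{Theorem}

\begin{Theorem}[Uncountably Many Pseudo-Collars]\label{thmends}
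Let $M$ be a closed $n$-manifold with $n\ge5$ and $\pi_1(M)\cong\BZ$, and let $S=V*V$, where $V$ is Thompson's group. There are uncountably many pseudo-collars with boundary $M$, pairwise non-homeomorphic at infinity. Each is a stack of 1-sided s-cobordisms whose fundamental group system at infinity is a sequence
\[
\BZ\xleftarrow{\ \alpha_1\ }G_1\xleftarrow{\ \alpha_2\ }G_2\xleftarrow{\ \alpha_3\ }\cdots
\]
of split epimorphisms with $\ker(\alpha_i)\cong S$ for all $i$.
\end{Theorem}

Rolland proves Theorem \ref{thmcob} by separating canceling pairs of handles, of indices 1 through 4, in $N\times\BI$. This requires a free basis for a $\BZ Q$-module of relative cycles, the spherical alteration technique of Guilbault and Tinsley \cite{GT}, duality with compact supports in a covering space, a result on mod $L$ homotopy equivalences, and a final correction of Whitehead torsion. Our proof needs none of these steps. We take a contractible manifold $C$ with $\pi_1(\partial C)=S$ and attach it to $N\times\BI$ twice. The first copy is attached along a disk, and changes the group of the right-hand boundary to $Q*S$. The second is attached along an acyclic manifold, and imposes all the relations of the semi-direct product at once. Neither gluing changes the simple homotopy type.

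For Theorem \ref{thmends}, we keep Rolland's groups and his idea of using the order of an outer automorphism. We observe that this is the order of a quotient group which is natural under epimorphisms. That replaces the analysis of maps between products of free products in \cite[Sections 4--6]{Rolland}, an analysis also used in the sequel \cite{Rolland2}.

The geometric ingredients are classical, and our contribution is the way they are combined. The manifold $C$ comes from the constructions of Newman \cite{Newman} and Kervaire \cite{Kervaire}. The acyclic 2-complex associated to a finitely generated perfect group is a standard device, and Daverman and Tinsley \cite{DT} used such groups to carry out the plus construction in the forward direction. The comparison of handlebodies in Lemma \ref{lemU} is a case of the classification of stable thickenings \cite{Wall}. We prove the versions we need, quoting Kervaire's theorems only for the extra dimension $n=5$. For a homotopy-theoretic approach to undoing the plus construction, see Hausmann and Vogel \cite{HV}. For the classification of 1-sided h-cobordisms when $N_-$ is the given end, see Su and Ye \cite{SY}.

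\section{A Cut-and-Paste Reverse to the Plus Construction}

In this section, we prove Theorem \ref{thmcob}. Three lemmas supply the manifold to be attached, the region along which it is attached, and the effect on simple homotopy type. A space is \textit{acyclic} if it has the integral homology of a point.

\begin{Lemma}\label{lemC}
If $S$ is finitely presented and superperfect and $n\ge5$, there is a compact contractible $(n+1)$-manifold $C$ with $\pi_1(\partial C)\cong S$.
\end{Lemma}

\begin{proof}
Suppose $n\ge6$, and let $K$ be a finite presentation 2-complex for $S$. Then $H_1(K)=0$ and $H_2(K)$ is free abelian. By Hopf's exact sequence $\pi_2(K)\to H_2(K)\to H_2(S)\to0$, a basis of $H_2(K)$ is represented by maps of 2-spheres. Attaching 3-cells along these gives a finite acyclic complex $A$ with $\pi_1(A)=S$.

Up to homotopy, $A$ is a polyhedron of dimension at most 3, which embeds in $\BS^{n+1}$ because $n+1\ge7$. Let $R$ be a smooth regular neighborhood of $A$, and put $C=\BS^{n+1}\setminus\Int R$. Then $C\simeq\BS^{n+1}\setminus A$ and $\partial C\simeq R\setminus A$. Deleting a polyhedron of codimension at least 3 does not change the fundamental group, so $\pi_1(C)=1$ and $\pi_1(\partial C)=S$. By Alexander duality $C$ is acyclic, and hence contractible.

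For $n=5$, we quote two results of \cite{Kervaire}, valid in every dimension at least 5. Each finitely presented superperfect group is the fundamental group of a smooth homology sphere, and each smooth homology sphere bounds a compact contractible manifold after connected sum with a suitable homotopy sphere.
\end{proof}

\begin{Lemma}[A Common Acyclic Submanifold]\label{lemU}
Let $X_1$ and $X_2$ be $n$-manifolds without boundary, $n\ge5$. Let $L$ be a finitely generated perfect group, and let $f_i\colon L\to\pi_1(X_i)$ be homomorphisms. Then there are a compact acyclic $n$-manifold $U$ with handles of index at most 2, an epimorphism $\epsilon\colon\pi_1(U)\to L$, and embeddings $U\hookrightarrow X_i$ inducing $f_i\circ\epsilon$ for $i=1,2$.
\end{Lemma}

\begin{proof}
Map a free group $F=\langle x_1,\ldots,x_m\rangle$ onto $L$. Since $L$ is perfect, each $x_j$ has the same image as some $c_j\in[F,F]$. Put $r_j=x_jc_j^{-1}$, and let $B$ be the 2-complex of the presentation $\langle x_1,\ldots,x_m\mid r_1,\ldots,r_m\rangle$. The matrix of exponent sums is the identity, so $B$ is acyclic. The map $F\to L$ induces an epimorphism $\epsilon\colon\pi_1(B)\to L$.

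In $X_i$, embed a wedge of circles representing the images of the $x_j$, and thicken it to a handlebody $H_i$ with one 0-handle and $m$ 1-handles. Since $n\ge5$, we have $\pi_1(\partial H_i)=F$ and $\pi_1(X_i\setminus\Int H_i)=\pi_1(X_i)$. By general position, the $r_j$ are therefore represented by disjoint circles in $\partial H_i$ that bound disjoint embedded disks in $X_i\setminus\Int H_i$. Thicken these disks to 2-handles and add them to $H_i$. The result is a submanifold $U_i\simeq B$ whose inclusion in $X_i$ induces $f_i\circ\epsilon$.

It remains to identify $U_1$ with $U_2$, respecting the $x_j$. Being acyclic, each $U_i$ admits an orientation and a spin structure, which we fix. Choose an orientation-preserving diffeomorphism $h\colon H_1\to H_2$ inducing the identity of $F$. Two spin structures on $H_1$ differ by an element of $H^1(H_1;\BZ/2)=(\BZ/2)^m$, and a full twist of the $j$th 1-handle about its core changes just the $j$th coordinate. After composing with such twists, $h$ preserves spin structures.

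Homotopic links of circles are isotopic in $\partial H_2$, whose dimension is at least 4. So we may also assume that $h$ matches the attaching circles of the 2-handles. Each circle has two framings compatible with the orientation, as $\pi_1(SO(n-2))=\BZ/2$, and the spin structure extends over the 2-handle for exactly one of them. Thus $h$ matches the framings too, and after an isotopy it extends to a diffeomorphism $U_1\to U_2$.
\end{proof}

The last lemma is standard; compare \cite[\S20]{Cohen}.

\begin{Lemma}\label{lemsimple}
Let a finite complex $Z$ be the union of a connected subcomplex $Y$ and a contractible subcomplex $C$. Suppose that $U=Y\cap C$ is acyclic and that $\pi_1(U)\to\pi_1(Y)$ is trivial. Then $Y\hookrightarrow Z$ is a simple homotopy equivalence.
\end{Lemma}

\begin{proof}
By van Kampen's theorem, $\pi_1(Y)\to\pi_1(Z)$ is an isomorphism; call this group $\pi$. The preimage of $C$ in the universal cover $\widetilde Z$ is $\pi\times C$. Hence there is an isomorphism of based cellular chain complexes
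\[
\mathcal C_*(\widetilde Z,\widetilde Y)\cong\BZ\pi\otimes_{\BZ}\mathcal C_*(C,U).
\]
Since $H_*(C,U)=0$, this complex is acyclic, and $Y\hookrightarrow Z$ is a homotopy equivalence by Whitehead's theorem. The same formula shows that its torsion comes from $\Wh(1)=0$.
\end{proof}

\begin{Restate}{thmcob}{Existence of 1-Sided s-Cobordisms}
Let $1\to S\to G\to Q\to1$ be a split extension with $S$ finitely presented and superperfect. For every closed $n$-manifold $N$ with $n\ge5$ and $\pi_1(N)=Q$, the Reverse Plus Problem is solved by a 1-sided s-cobordism $(W,N,N_-)$.
\end{Restate}

\begin{proof}
Write $G=S\rtimes_\phi Q$. Let $q_1,\ldots,q_k$ generate $Q$, and put $q_0=1$. Take $C$ from Lemma \ref{lemC}, and let $C'$ be a second copy of it. We write $S'=\pi_1(\partial C')$, and $s'\in S'$ for the copy of $s\in S$.

\smallskip\noindent\textit{The first gluing.}
Attach $C$ to $N\times\BI$ by identifying an $n$-disk in $\partial C$ with one in $N\times\{1\}$. This gives a cobordism $W_0$ from $N=N\times\{0\}$ to $X=N\mathbin{\#}\partial C$. By Lemma \ref{lemsimple}, $N\hookrightarrow W_0$ is a simple homotopy equivalence. The map
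\[
Q*S=\pi_1(X)\longrightarrow\pi_1(W_0)=Q
\]
is the identity on $Q$ and kills $S$.

\smallskip\noindent\textit{The second gluing.}
Let $L$ be the free product of $k+1$ copies of $S$, numbered $0,\ldots,k$. It is finitely generated and perfect. Define $f_1\colon L\to Q*S$ and $f_2\colon L\to S'$ on the $j$th copy by
\[
f_1(s)=q_j\,s\,q_j^{-1},\qquad f_2(s)=\phi_{q_j}(s)'.
\]
Lemma \ref{lemU} gives an acyclic manifold $U$ embedded in both $X$ and $\partial C'$. Put
\[
W=W_0\cup_U C'.
\]
This is a cobordism from $N$ to
\[
N_-=(X\setminus\Int U)\cup_{\partial U}(\partial C'\setminus\Int U).
\]
The image of $f_1$ dies in $\pi_1(W_0)$, so Lemma \ref{lemsimple} applies to $W_0\hookrightarrow W$. Therefore $N\hookrightarrow W$ is a simple homotopy equivalence.

\smallskip\noindent\textit{The group of $N_-$.}
Turned upside down, the handles of $U$ have index at least $n-2\ge3$. So the inclusions
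\[
\partial U\subset U,\qquad X\setminus\Int U\subset X,\qquad \partial C'\setminus\Int U\subset\partial C'
\]
induce bijections on $\pi_0$ and $\pi_1$. By van Kampen's theorem and the surjectivity of $\epsilon$, the group $\pi_1(N_-)$ is the quotient of $Q*S*S'$ by the relations
\[
q_j\,s\,q_j^{-1}=\phi_{q_j}(s)'\qquad(s\in S,\ 0\le j\le k).
\]
The relations with $j=0$ identify $S'$ with $S$. The others then say that each generator of $Q$ acts on $S$ as $\phi$ prescribes. Thus $\pi_1(N_-)=S\rtimes_\phi Q=G$. The map to $\pi_1(W)=Q$ is the identity on $Q$ and kills $S$, so it is the given projection.
\end{proof}

\begin{Remark}\label{remcat}
The construction also applies when $N$ is a PL or topological manifold. Choose in $N$ an open 1-handlebody $H$ whose 1-handles represent $q_1,\ldots,q_k$, and give $H$ a smooth structure. Make the first gluing inside $H$. The formula for $f_1$ defines a map to $\pi_1(H)*S$, so Lemma \ref{lemU} may be used with $X_1=H\mathbin{\#}\partial C$. The rest of the proof is unchanged.
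\end{Remark}

\begin{Remark}
Theorem \ref{thmcob} fails for $N=\BS^4$. Hausmann and Weinberger \cite{HW} found a finitely presented superperfect group that is not the fundamental group of any homology 4-sphere.
\end{Remark}

\section{Some Preliminaries on Pseudo-Collars}\label{secprelim}

In this section, we recall how cobordisms are stacked, and give a necessary condition for two stacks to have the same end.

\begin{Definition}
A \textbf{neighborhood of infinity} is a closed subset whose complement has compact closure. Two manifolds are \textbf{homeomorphic at infinity} if they have homeomorphic neighborhoods of infinity. A manifold $T$ with compact boundary is a \textbf{homotopy collar} if $\partial T\hookrightarrow T$ is a homotopy equivalence. It is a \textbf{pseudo-collar} if, in addition, every neighborhood of infinity contains one that is a homotopy collar.
\end{Definition}

For $i\ge1$, let $(W_i,M_{i-1},M_i)$ be a 1-sided h-cobordism on $M_{i-1}$ solving the Reverse Plus Problem for an epimorphism $\alpha_i\colon G_i\to G_{i-1}$. Put
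\[
T_i=W_{i+1}\cup W_{i+2}\cup\cdots\qquad(i\ge0).
\]
We call $T_0$ a \textit{stack realizing} $(G_i,\alpha_i)$. Each finite union $W_{i+1}\cup\cdots\cup W_j$ deformation retracts to $M_i$. By compactness of spheres and Whitehead's theorem, $M_i\hookrightarrow T_i$ is a homotopy equivalence. The $T_i$ are cofinal among neighborhoods of infinity, so $T_0$ is a pseudo-collar, as observed in \cite{Guilbault}. Its \textit{fundamental group system at infinity} is the sequence $\pi_1(T_0)\leftarrow\pi_1(T_1)\leftarrow\cdots$, with base points along a proper ray. By construction, this is $(G_i,\alpha_i)$.

\begin{Lemma}\label{lemquot}
If stacks realizing $(G_i,\alpha_i)$ and $(\Gamma_j,\beta_j)$ are homeomorphic at infinity, then each $G_i$ is a quotient of some $\Gamma_j$.
\end{Lemma}

\begin{proof}
Let $T_i$ and $T'_j$ be the neighborhoods above in the two stacks, and let $h$ be a homeomorphism between neighborhoods of infinity. Since $G_i$ is a quotient of every later term, we may assume that $T_i$ lies in the domain of $h$. Choose $j$, and then $l\ge i$, with $h(T_l)\subset T'_j\subset h(T_i)$. The map $\pi_1(T_l)\to\pi_1(T_i)=G_i$ is onto, and it factors through $\pi_1(T'_j)=\Gamma_j$.
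\end{proof}

\section{Some Algebraic Lemmas}

In this section, we describe Rolland's groups and the invariant that separates them.

\begin{Definition}
For a group $G$, let $Z_G$ be the centralizer of $[G,G]$ in $G$, and put
\[
O(G)=G/\bigl([G,G]\,Z_G\bigr).
\]
Equivalently, $O(G)$ is the image of the conjugation map $G\to\Out([G,G])$.
\end{Definition}

\begin{Lemma}\label{lemO}
An epimorphism $\Gamma\to G$ induces an epimorphism $O(\Gamma)\to O(G)$.
\end{Lemma}

\begin{proof}
It maps $[\Gamma,\Gamma]$ onto $[G,G]$, and therefore maps $Z_\Gamma$ into $Z_G$.
\end{proof}

Thompson's group $V$ is finitely presented, infinite and simple, and contains every finite group \cite{CFP}. It has the integral homology of a point \cite{SW}. Hence $S=V*V$ is finitely presented and, by the Mayer--Vietoris sequence, superperfect.

\begin{Lemma}\label{lemout}
For each prime $p$, the group $S=V*V$ has an automorphism $\psi_p$ whose class in $\Out(S)$ has order $p$.
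\end{Lemma}

\begin{proof}
Choose $u$ of order $p$ in the first free factor. Let $\psi_p$ be the identity on the first factor and conjugation by $u$ on the second. Then $\psi_p$ has order $p$, so it suffices to show that it is not inner. If it were conjugation by $w$, then $w$ would centralize the first factor. By normal forms in a free product, $w$ would lie in that factor. Since $V$ has trivial center, this gives $w=1$, a contradiction.
\end{proof}

Let $\Omega$ be the uncountable collection of all infinite sets of primes. For $\omega=\{p_1<p_2<\cdots\}\in\Omega$, put $G_{\omega,0}=\BZ$ and
\[
G_{\omega,i}=S^i\rtimes\BZ\qquad(i\ge1),
\]
where the generator of $\BZ$ acts on the direct power $S^i$ by $\psi_{p_1}\times\cdots\times\psi_{p_i}$. Forgetting the last factor of $S^i$ defines an epimorphism $\alpha_i\colon G_{\omega,i}\to G_{\omega,i-1}$ with kernel $S$. It is split by the inclusion of $(S^{i-1}\times1)\rtimes\BZ$.

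\begin{Lemma}\label{lemorder}
The group $O(G_{\omega,i})$ has order $p_1p_2\cdots p_i$.
\end{Lemma}

\begin{proof}
The subgroup $S^i$ is perfect and has abelian quotient, so it is the commutator subgroup. Thus $O(G_{\omega,i})$ is generated by the class of $\psi_{p_1}\times\cdots\times\psi_{p_i}$ in $\Out(S^i)$. The $d$th power of this automorphism is inner exactly when every $\psi_{p_j}^d$ is inner, that is, when each of $p_1,\ldots,p_i$ divides $d$.
\end{proof}

\section{Constructing the Pseudo-Collars}

We now assemble the examples.

\begin{Restate}{thmends}{Uncountably Many Pseudo-Collars}
Let $M$ be a closed $n$-manifold with $n\ge5$ and $\pi_1(M)\cong\BZ$, and let $S=V*V$, where $V$ is Thompson's group. There are uncountably many pseudo-collars with boundary $M$, pairwise non-homeomorphic at infinity. Each is a stack of 1-sided s-cobordisms whose fundamental group system at infinity is a sequence
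\[
\BZ\xleftarrow{\ \alpha_1\ }G_1\xleftarrow{\ \alpha_2\ }G_2\xleftarrow{\ \alpha_3\ }\cdots
\]
of split epimorphisms with $\ker(\alpha_i)\cong S$ for all $i$.
\end{Restate}

\begin{proof}
Fix $\omega\in\Omega$ and put $M_0=M$. For $i=1,2,\ldots$, apply Theorem \ref{thmcob} to $M_{i-1}$ and $\alpha_i\colon G_{\omega,i}\to G_{\omega,i-1}$, obtaining a 1-sided s-cobordism $(W_i,M_{i-1},M_i)$. The stack $N_\omega=W_1\cup W_2\cup\cdots$ is a pseudo-collar with boundary $M$ that realizes $(G_{\omega,i},\alpha_i)$.

Suppose that $N_\omega$ and $N_\eta$ are homeomorphic at infinity. By Lemma \ref{lemquot}, each $G_{\omega,i}$ is a quotient of some $G_{\eta,j}$. By Lemmas \ref{lemO} and \ref{lemorder}, the product of the first $i$ primes of $\omega$ divides the product of the first $j$ primes of $\eta$. Hence $\omega\subseteq\eta$, and by symmetry $\omega=\eta$.
\end{proof}

\begin{Remark}
The same proof works for any finitely presented superperfect group $S$ such that $\Out(S)$ has elements of infinitely many prime orders. One takes $\Omega$ to consist of the infinite sets of those primes. The group $S$ need not be Hopfian, centerless, or a free product.
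\end{Remark}

\end{document}
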